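# Short proofs for individual-preference stable clustering

Claude

*Autonomous unpublished manuscript*

## Abstract

Mosenzon and Vakilian proved that the natural local search for individual-preference (IP) stable clustering terminates when its parameter satisfies $\alpha\ge 2\log n$. They also proved that an $O(\log n)$-IP stable $k$-clustering can be found in time $\tilde O(nk)$. We give short, self-contained proofs of stronger forms of both theorems. Termination follows from one exact identity for a harmonic potential. A second short argument, modeled on $k$-means, shows that $\alpha\ge20$ already suffices. Finally, a direct algorithm with a counting proof finds an $O(1)$-IP stable clustering in time $O(nk\log^2 n)$.

## 1. Introduction

Let $(X,d)$ be a metric space with $n$ points. A *$k$-clustering* is a partition of $X$ into $k$ nonempty clusters. Write

$$
\operatorname{avg}(p,S)=\frac1{|S|}\sum_{q\in S}d(p,q),
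\qquad
B(z,r)=\{q\in X:d(z,q)\le r\}.
$$

We abbreviate $S\cup\{p\}$ and $S\setminus\{p\}$ to $S+p$ and $S-p$. Let $H_m=1+\frac12+\dots+\frac1m$, with $H_0=0$.

An *$\alpha$-move* transfers a point $p$ from its cluster $C\ne\{p\}$ to another cluster $C'$ satisfying

$$
\operatorname{avg}(p,C-p)>\alpha\operatorname{avg}(p,C').
$$

A clustering is *$\alpha$-IP stable* if it admits no $\alpha$-move. The *natural local search* starts from any $k$-clustering and makes arbitrary $\alpha$-moves for as long as one exists. In running times, a distance query and a uniform random choice each take constant time.

### Previous results

Ahmadi et al. [2] introduced IP stability and obtained $\alpha=O(n)$ in general metrics. Aamand et al. [1] gave a deterministic algorithm with $\alpha=O(1)$ and running time $O(n^2\log n)$. For $\alpha=1$, local search can cycle even on the line [5, 7].

Mosenzon and Vakilian [8] proved two main theorems.

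> **Termination [8, Theorem 1].** For $n\ge3$, every $k$, and every $\alpha\ge2\log_2 n$, the natural local search terminates.
>
> **Fast algorithm [8, Theorem 2].** A Monte Carlo algorithm finds an $O(\log n)$-IP stable $k$-clustering in time $\tilde O(nk)$, with error probability at most $n^{-c}$ for any fixed $c$.

To my knowledge, these are the best previous bounds for local search and for time $\tilde O(nk)$ in general metrics, and [8] contains the only previous proofs.

### What is new

**Theorem A.** *The natural local search terminates whenever $\alpha\ge H_{n-k}$.*

For $n\ge3$ we have $H_{n-k}\le1+\ln n\le2\log_2n$, so Theorem A contains the termination theorem in full.

**Theorem B.** *The natural local search terminates whenever $\alpha\ge20$, for all $n$ and $k$.*

**Theorem C.** *For every fixed $c>0$, there is a randomized algorithm with worst-case running time $O(nk\log^2n)$ that outputs a $268$-IP stable $k$-clustering with probability at least $1-n^{-c}$.*

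Theorem C contains the fast-algorithm theorem and improves its stability factor to a constant. The constants $20$ and $268$ are not optimized.

The three proofs are independent of one another and use no outside results. They compare with [8] as follows.

* **Theorem A** keeps the strategy of [8], which is to find a potential whose increments are comparable to average distances. The increments in [8] are estimated in three cases, using numerical bounds, the monotonicity of $(\log y)/y$, and a derivative estimate. With a different potential, one identity replaces all of this.
* **Theorem B** uses a different mechanism. It shows that the local search decreases a center-based objective, for the same reason that Lloyd's method [6] does.
* **Theorem C** replaces Section 3 and Appendix B of [8]. That argument uses a potential, merge-and-split steps, epochs, importance sampling, lazily updated estimates, and an amortized analysis of their errors. Our algorithm is not a local search and needs none of these. Its running time follows from a halving argument, and its correctness from a count.

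## 2. Termination: proof of Theorem A

For a set $S$ of $m\ge1$ points, let $\rho(S)$ be half the mean distance between two distinct points of $S$, with $\rho(S)=0$ if $m=1$. Thus the distances over unordered pairs of $S$ sum to $m(m-1)\rho(S)$. Define

$$
\Phi(S)=mH_{m-1}\,\rho(S).
$$

Fix $p\notin S$, and put $a=\operatorname{avg}(p,S)$ and $\rho=\rho(S)$. Averaging $d(q,q')\le d(q,p)+d(p,q')$ over the pairs of $S$ gives $0\le\rho\le a$.

Adding $p$ increases the sum of pairwise distances by $ma$, so $(m+1)\rho(S+p)=(m-1)\rho+a$. Since $mH_{m-1}=mH_m-1$,

$$
\Phi(S+p)-\Phi(S)
=H_m\bigl((m-1)\rho+a\bigr)-(mH_m-1)\rho
=\rho+H_m(a-\rho).
\tag{1}
$$

The right side lies between $a$ and $H_ma$.

Now consider an $\alpha$-move of $p$ from $C$ to $C'$. We have $|C'|\le n-k$, because $|C|\ge2$ and all clusters are nonempty. By (1), the potential of $C$ falls by at least $\operatorname{avg}(p,C-p)$. The potential of $C'$ rises by at most

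$$
H_{n-k}\operatorname{avg}(p,C')\le\alpha\operatorname{avg}(p,C')<\operatorname{avg}(p,C-p).
$$

So the sum of the cluster potentials strictly decreases. There are finitely many clusterings, and hence the search terminates. ∎

Harmonic weights are familiar from Rosenthal's potential [9] as applied to cost-sharing games.

**Remark.** The harmonic factor is optimal for this kind of argument. Suppose that $\Phi$ vanishes on singletons and that its increments always lie between $\operatorname{avg}(p,S)$ and $\beta\operatorname{avg}(p,S)$. Take $m$ points at mutual distance $\varepsilon$, together with an outlier at distance $1$ from each. Inserting the outlier first gives $\Phi(X)\ge H_m$. Inserting it last gives $\Phi(X)\le\beta(1+(m-1)\varepsilon)$. Letting $\varepsilon\to0$ shows that no $\beta<H_m$ works for all spaces of $m+1$ points. The next proof avoids this obstruction by tracking *squared* average distances.

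## 3. Removing the logarithm: proof of Theorem B

For a center $x\in X$ and a real number $t$, charge a point $q$ the cost

$$
f_{x,t}(q)=2\,d(x,q)^2+\bigl(d(x,q)-t\bigr)^2.
$$

For nonempty $S$, define

$$
\Psi(S)=\min_{x,t}\sum_{q\in S}f_{x,t}(q).
$$

For fixed $x$, the best choice is $t=\operatorname{avg}(x,S)$, so the minimum is attained. Let $f_S$ be a function $f_{x,t}$ attaining it.

**Lemma.** *For every $p\in X$,*

$$
\tfrac13\operatorname{avg}(p,S)^2\le f_S(p)\le33\operatorname{avg}(p,S)^2.
$$

*Proof.* Write $f_S=f_{x,t}$, where $t=\operatorname{avg}(x,S)$. Put $a=\operatorname{avg}(p,S)$ and $D=d(x,p)$. Averaging the triangle inequalities for $x,p,q$ over $q\in S$ gives

$$
a\le D+t,\qquad |D-t|\le a.
$$

The lower bound follows from the identity $3f_S(p)=(D+t)^2+2(2D-t)^2$.

For the upper bound, let $\mathbb E$ denote the mean over $q\in S$. We compare the optimal choice $(x,t)$ with the choice $(p,a)$. Using $d(x,q)^2\ge(d(p,q)-D)^2$ and $t\le D+a$, we get

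$$
\begin{aligned}
0\ge\mathbb E f_{x,t}-\mathbb E f_{p,a}
&=3\,\mathbb E\bigl[d(x,q)^2-d(p,q)^2\bigr]-t^2+a^2\\
&\ge3(D^2-2Da)-(D+a)^2+a^2\\
&=2D(D-4a).
\end{aligned}
$$

Hence $D\le4a$, and $f_S(p)=2D^2+(D-t)^2\le33a^2$. ∎

*Proof of Theorem B.* Consider an $\alpha$-move of $p$ from $C$ to $C'$, with $\alpha\ge20$. Since $|C|\ge2$,

$$
\operatorname{avg}(p,C)\ge\tfrac12\operatorname{avg}(p,C-p)>10\operatorname{avg}(p,C').
$$

As $100/3>33$, the lemma gives $f_C(p)>f_{C'}(p)$. Keeping the old cost function for each of the two clusters shows that

$$
\Psi(C-p)+\Psi(C'+p)\le\Psi(C)-f_C(p)+\Psi(C')+f_{C'}(p)<\Psi(C)+\Psi(C').
$$

Thus no clustering repeats, and the search terminates. ∎

## 4. The fast algorithm: proof of Theorem C

Assume $k\ge2$, as the case $k=1$ is trivial. After rescaling the metric, we construct a $k$-clustering with two properties.

1. Every cluster has diameter at most $134$.
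2. If $p$ lies outside a cluster $C$, then $B(p,1)$ contains at most half of $C$.

Each point then has average distance at most $134$ to the rest of its own cluster, and at least $1/2$ to every other cluster. So the clustering is $268$-IP stable.

Three ideas come from Aamand et al. [1]: taking the scale from greedy $k$-center, balancing a ball against points of a surrounding annulus, and giving larger sets priority. Their algorithm computes the size of a ball around every point. Ours carves only where a ball holds a majority of what remains of a $k$-center cell. Such places can be found by sampling, and only $O(k\log n)$ carvings occur. The use of pairs to rule out a majority is in the spirit of Boyer and Moore [3].

### 4.1 The algorithm

**Step 1: cells.** Run Gonzalez's farthest-first traversal [4]. Choose $c_1$ arbitrarily, and for $i=2,\dots,k$ choose $c_i$ farthest from $\{c_1,\dots,c_{i-1}\}$. Rescale so that the last of these farthest distances equals $45$.

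The farthest distances are nonincreasing. So the centers are pairwise at least $45$ apart, and every point is within $45$ of a center. Assign each point to a nearest center, obtaining cells $V_1,\dots,V_k$ with

$$
B(c_i,22)\subseteq V_i\subseteq B(c_i,45).
\tag{2}
$$

**Step 2: carving.** Maintain a remainder $R$, initially $X$, and write $R_i=R\cap V_i$. Call $z\in R_i$ *heavy* if $B(z,2)$ contains more than half of $R_i$.

In each round, draw $s=\lceil(c+1)\log_2n\rceil$ independent uniform samples from every nonempty $R_i$. If no sample is heavy, go to Step 3. Otherwise choose one heavy sample $z$, and set

$$
L=R\cap B(z,2),\qquad A=R\cap\bigl(B(z,6)\setminus B(z,4)\bigr).
$$

* Form $\min(|L|,|A|)$ disjoint *pairs*, each with one point of $L$ and one point of $A$. Remove them from $R$.
* If $|L|>|A|$, also remove all that is left of $R\cap B(z,4)$. Call this set a *blob* with *pivot* $z$.

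Then start the next round.

At the end, $X$ is partitioned into pairs, blobs, and the final sets $R_i$. Two facts follow from the construction.

**(P)** The distance between the two points of a pair is greater than $2$ and at most $8$.

**(S)** Each blob is at distance greater than $2$ from every other blob and from the final $R$. Indeed, a blob lies in $B(z,4)$, and once it is removed, $R$ contains no point of $B(z,6)$.

**Step 3: homes.** We give each blob and each pair a point of $X$ as its *home*. While some blob has no home, take a largest such blob, call it a *leader*, and let $z$ be its pivot. Give the home $z$ to

* every blob that has no home yet and whose pivot lies in $B(z,18)$, including the leader itself; and
* every pair that meets $B(z,5)$.

The pivots of distinct leaders are more than $18=5+8+5$ apart, so by (P) no pair receives two homes. When all blobs have homes, give each remaining pair one of its own points as its home.

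**Output.** The cluster $C_i$ consists of $R_i$ together with all blobs and pairs whose home lies in $V_i$.

### 4.2 Running time

Step 1 takes time $O(nk)$.

A round of Step 2 takes time $O(sn)$, since testing a sample from $R_i$ takes time $O(|R_i|)$ and carving takes time $O(n)$. A carving removes all of $L$, and therefore more than half of some $R_i$. So there are at most $k(1+\log_2n)$ carvings, and at most that many blobs.

Step 3 takes time $O(n)$ per leader, plus $O(n)$ to finish and form the output. The total is $O(nk\log^2n)$ on every run.

### 4.3 Correctness

**Nonempty clusters and Property 1.** Every point of a blob is within $4+18=22$ of its home. Every point of a pair is within $5+8=13$ of its home. By (2), the center $c_i$ either stays in $R_i$ or has its home in $V_i$, so $c_i\in C_i$. Also by (2), $C_i\subseteq B(c_i,67)$, which gives diameter at most $134$.

**The good event.** With probability at least $1-n^{-c}$, the final remainder satisfies

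$$
|B(p,1)\cap R_i|\le|R_i|/2\qquad\text{for all }p\in X\text{ and all }i.
\tag{3}
$$

To see this, suppose that (3) fails for some $p$ and $i$ at the start of a round. Then every point of $B(p,1)\cap R_i$ is heavy, and these points are a majority of $R_i$. Conditional on the past, Step 2 stops in this round with probability at most $2^{-s}$. At most $n$ rounds start with $R\ne\emptyset$, so the failure probability is at most $n2^{-s}\le n^{-c}$.

**Property 2.** Assume (3), fix $p\notin C_i$, and put $B=B(p,1)$. The ball $B$ contains at most half of $R_i$ by (3), and at most half of each pair by (P). It remains to show that $B$ contains at most half of the union of the blobs in $C_i$.

Suppose that $B$ meets a blob $K\subseteq C_i$; otherwise there is nothing to prove. By (S), $B$ meets no other blob and is disjoint from $R$. Since $p\in B\setminus K$, the point $p$ must belong to a pair.

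The pivot of $K$ is within $4+1=5$ of $p$. If $K$ were a leader, the pair containing $p$ would have the same home as $K$, contradicting $p\notin C_i$.

Hence $K$ received its home from a leader $K'\ne K$. This leader also lies in $C_i$, is at least as large as $K$, and is disjoint from $B$. So $B$ contains at most half of $K\cup K'$, and no point of any other blob. This proves Property 2 and Theorem C. ∎
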